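\documentclass[]{iopart}
\usepackage{iopams}
\usepackage{amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}

\begin{document}

\title[Newton-Cartan Gravity Outside Strongly Gravitating Bodies]{Newton-Cartan Gravity in Noninertial Frames Outside Strongly Gravitating Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Newton-Cartan gravity in arbitrary rigidly moving reference frames, assuming neither that an inertial frame exists nor that the sources are weak. The field equations then admit nonuniform gravitomagnetic (Coriolis) fields, which no transformation of the Galilean line group can remove. We show that compact bodies cannot produce such fields. The hypothesis is that, outside the bodies, the geometry is a limit of globally hyperbolic spacetimes obeying the null energy condition. No symmetry, topology, matter model or convergence is assumed inside. Under this hypothesis the gravitomagnetic field continues harmonically across every sphere that surrounds a body. For an isolated system it is therefore uniform, and is simulated by a rotation of the frame. When the exterior is also vacuum, we show that the Newtonian ADM mass $M$ within a sphere of radius $R$ is frame independent, conserved and nonnegative, and that the multipole moments of order $l$ obey the sharp bound $MR^l$. It follows that point sources must be monopoles, and that every such limit with point sources is Newton's $N$-body problem seen from an accelerating frame. The proofs rest on a comparison principle for the delay of light signals that cross an unknown region bounded by a nearly flat shell.
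\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The aim of this paper is to decide whether a gravitomagnetic field in Newton-Cartan gravity can have any local origin other than a rotation of the reference frame. Rodriguez, St.\ Germaine-Fuller and Wickramasekara \cite{RSW} began with Cartan's connection in an inertial frame and transformed it by the Galilean line group $\mathbb{G}$ \cite{MMW}, the group of time dependent rotations and translations. They obtained a Lorentz force law, field equations of Maxwell form with a spatially uniform ``simulated'' magnetic field, a Gauss density that differs from the matter density by a spatial constant, and an invariant Newtonian ADM mass. These conclusions presuppose the inertial frame.

General relativity (GR) does not obviously supply one. Its limit $c\to\infty$ allows any gravitomagnetic field $\vec h$ that is free of divergence and curl \cite{Kunzle,Ehlers}. A nonuniform $\vec h$ carries curvature and survives every change of frame \cite{Ehlers97,CN16,DG}. It can be excluded by an additional postulate, as Trautman did \cite{Trautman}. It is also excluded by a theorem of Ehlers \cite{Ehlers} if the limit is asymptotically flat and regular throughout space, since regular nonrelativistic matter is not a source of $\vec h$ (see also \cite{Wallace}). However, regularity fails for black holes and other bodies that remain strongly gravitating in the limit, and outside such a body the field equations allow gravitomagnetic multipoles of every order. This possibility has recently been invoked in models of galaxies \cite{RP,BRP}. In particular, it is suggested in \cite{BRP} that a singularity of the Coriolis field may stand for a regular, strongly relativistic core. The general objection to gravitomagnetic galaxy models in \cite{CN24} assumes stationarity.

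We show that there is no such core, stationary or not, in a globally hyperbolic spacetime that obeys the null energy condition. Theorem~\ref{thm1} says that all gravitomagnetic multipoles of a body vanish in the limit. For an isolated system, a nonrotating frame therefore exists. Thus the assumption of \cite{RSW} becomes a conclusion, and the regularity hypothesis of Ehlers' theorem is no longer needed.

The same method constrains the mass. Quasi-local masses are known to have the Gauss flux as their Newtonian limit in several settings \cite{WuWang,Cederbaum}. Theorem~\ref{thm2} shows that this flux, corrected for rotation, bounds every multipole moment of the enclosed bodies, with the best possible constants. In particular it is nonnegative, and it vanishes only if the bodies produce no field. Theorem~\ref{thm3} then determines the possible limits with point sources. In derivations of the equations of motion, the monopole character of the sources is usually imposed \cite{EIH} or obtained from a scaling hypothesis on the bodies \cite{Futamase,GW}. Here it is proved.

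The idea of playing the arrival time of light against the focusing of null geodesics is due to Penrose, Sorkin and Woolgar \cite{PSW}, and was developed in \cite{GaoWald,CG}. The argument that a fastest ray between two surfaces cannot be defocused is close to that of Olum \cite{Olum}, and the passage to a covering space is familiar from topological censorship \cite{FSW}. The new ingredient is a comparison principle on a sphere of finite radius. It requires no asymptotic region, and it gives one inequality for each nonnegative harmonic function on a disc. These inequalities are enough to control all the multipoles.

The paper is arranged as follows. Section~\ref{sec2} reviews the Newton-Cartan limit and states our hypotheses. In Section~\ref{sec3} we recall the action of $\mathbb{G}$, prove the comparison principle and apply it to the gravitomagnetic field. Section~\ref{sec4} treats the mass, the multipole moments and point sources. Section~\ref{sec5} contains concluding remarks, and two classical calculations are given in \ref{app:1} and \ref{app:2}.

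\section{Newton-Cartan gravity as a limit}\label{sec2}
We set $G=1$ and keep $c$. Let $I$ be a time interval and let $E\subset I\times\mathbb{R}^3$ be an open set, the exterior region, with slices $E_t\subset\mathbb{R}^3$. Whatever lies outside $E$ will be called the bodies. On $E$ we consider Lorentzian metrics with the usual expansion \cite{Kunzle,BRP}
\begin{eqnarray}
\mathsf{g}_c&=&-\left(c^2+2\Phi+O(c^{-2})\right)dt^2+2\left(W_i+O(c^{-2})\right)dx^idt\nonumber\\
&&+\left(\delta_{ij}+c^{-2}k_{ij}+O(c^{-4})\right)dx^idx^j .\label{expansion}
\end{eqnarray}
The fields $\Phi$, $W_i$ and $k_{ij}$ are smooth and independent of $c$. The metric need only be defined on each compact subset of $E$ for sufficiently large $c$, and the error estimates are to hold on compact subsets together with all derivatives in $(t,\vec x)$.

The Levi-Civita connections converge to a symmetric connection whose only nonzero components are
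\begin{equation}\label{connection}
\Gamma^i_{00}=-g^i,\qquad \Gamma^i_{0j}=-\frac12\varepsilon_{ijk}h^k,
\end{equation}
where
\begin{equation}\label{fields}
\vec g=-\nabla\Phi-\partial_t\vec W,\qquad \vec h=\nabla\times\vec W .
\end{equation}
Its autoparallels obey the Lorentz force law, and the fields obey the homogeneous Maxwell equations:
\begin{equation}\label{lorentz}
\ddot{\vec x}=\vec g+\dot{\vec x}\times\vec h,\qquad \nabla\cdot\vec h=0,\qquad\nabla\times\vec g=-\partial_t\vec h .
\end{equation}
Its Ricci tensor is
\begin{equation}\label{ricci}
R_{00}=-\nabla\cdot\vec g+\frac12|\vec h|^2,\qquad R_{0i}=\frac12(\nabla\times\vec h)_i,\qquad R_{ij}=0,
\end{equation}
and its Riemann tensor includes the components
\begin{equation}\label{riemann}
R^i{}_{jk0}=-\frac12\varepsilon_{ijm}\partial_kh^m .
\end{equation}
Cartan's connection in an inertial frame has $\vec h=0$.

We use three hypotheses.
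\begin{itemize}
\item The limit is \emph{admissible} if every relatively compact open subset of $E$, equipped with $\mathsf{g}_c$, is for all large $c$ isometric to an open subset of a smooth globally hyperbolic spacetime that obeys the null energy condition: $\Ric(\ell,\ell)\ge0$ for every null vector $\ell$.
\item It is \emph{isolated} if each $E_t$ is connected and has compact complement, and the components of the limiting Riemann tensor tend to zero as $|\vec x|\to\infty$ at fixed $t$, in at least one frame.
\item It has a \emph{vacuum exterior} if $\Ric(\mathsf{g}_c)=0$ on $E$.
\end{itemize}
Admissibility is all that we assume about the bodies. The ambient spacetimes may depend on $c$ in any manner. They may contain horizons, further asymptotic ends and incomplete geodesics, and their Cauchy surfaces may have any topology. The simplest example is the Kruskal spacetime of geometric mass $M/c^2$, whose limit in isotropic coordinates has $\Phi=-M/r$ and $\vec W=0$.

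\section{Gravitomagnetic fields in noninertial frames}\label{sec3}
In this section we prove our main result.

\begin{theorem}\label{thm1}
In an admissible limit, let $S\subset E_t$ be a round sphere. Then $\vec h(t,\cdot)$ extends from a neighborhood of $S$ to a field that is free of divergence and curl on the whole ball bounded by $S$. If the limit is also isolated, then $\vec h$ depends only on $t$, and an element of $\mathbb{G}$ transforms it to zero.
\end{theorem}

We first record the action of $\mathbb{G}$, which consists of the maps $\vec x\,'=A(t)\vec x+\vec a(t)$, $t'=t+\mathrm{const}$, with $A(t)\in SO(3)$. Put $\vec y=\vec x\,'-\vec a$, define $\vec\omega$ by $A\dot A^T\vec y=\vec\omega\times\vec y$, and let $\vec\xi=\vec\omega\times\vec y-\dot{\vec a}$. Then $A\,d\vec x=d\vec x\,'+\vec\xi\,dt$, so the form of \eref{expansion} is preserved. Differentiating $\vec x=A^T\vec y$ twice and using \eref{lorentz}, we find
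\begin{eqnarray}
\vec h'&=&A\vec h+2\vec\omega,\label{htrans}\\
\vec g\,'&=&A\vec g+\vec\xi\times A\vec h-\vec\omega\times(\vec\omega\times\vec y)-\dot{\vec\omega}\times\vec y+2\vec\omega\times\dot{\vec a}+\ddot{\vec a}.\label{gtrans}
\end{eqnarray}
If $\vec h$ depends only on $t$, the linear equation $\dot A^T\vec y=-\frac12\vec h\times A^T\vec y$ (for all $\vec y$) has a solution $A(t)\in SO(3)$, and it gives $\vec h'=0$. We call a frame with $\vec h=0$ \emph{nonrotating}. Conversely, \eref{htrans} shows that a nonrotating frame exists only if $\vec h$ is uniform.

\subsection{A time delay inequality}
Let $\eta=-ds^2+d\vec x^{\,2}$ be the Minkowski metric, where $s$ is a time coordinate with the dimension of length. For a symmetric tensor $\gamma$ independent of $s$ and a unit vector $\vec n$, define
\begin{equation}
\mathcal{R}_{\vec n}[\gamma]=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\Ric(\eta+\epsilon\gamma)(\ell_0,\ell_0),\qquad \ell_0=\partial_s+n^i\partial_i .
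\end{equation}
The standard formula for the linearized Ricci tensor gives the two cases we need:
\begin{eqnarray}
\mathcal{R}_{\vec n}\left[2W_i\,dx^ids\right]=\vec n\cdot\nabla\times(\nabla\times\vec W),\label{linW}\\
\mathcal{R}_{\vec n}\left[-2\Phi\,(ds^2+d\vec x^{\,2})\right]=2\nabla^2\Phi .\label{linPhi}
\end{eqnarray}

\begin{proposition}
Let $\mathcal{A}$ be an open spherical shell containing the sphere $r=R$, and let $\gamma$ be smooth on $\mathbb{R}\times\mathbb{R}^3$ and independent of $s$. For a sequence $\epsilon\to0^+$, let $\mathsf{g}_\epsilon$ be metrics on $(-60R,60R)\times\mathcal{A}$ such that $(\mathsf{g}_\epsilon-\eta)/\epsilon\to\gamma$ with all derivatives on compact subsets. Suppose that each is isometric to an open subset of a globally hyperbolic spacetime obeying the null energy condition. If $\mathcal{R}_{\vec n}[\gamma]=0$ on $\mathcal{A}$, then
\begin{equation}\label{delay}
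\int_{r\le R}F\,\mathcal{R}_{\vec n}[\gamma]\,d^3x\ge0
\end{equation}
for every harmonic function $F$ that is constant along $\vec n$ and is smooth and nonnegative on the closed ball $r\le R$.
\end{proposition}

The values of $\gamma$ off the shell are fictitious and have no relation to the true interior, where the metric need not be close to $\eta$. In particular, the integrand of \eref{delay} has no sign. The proof occupies the next two subsections. We rescale so that $R=1$, and choose $a<1/2$ such that the closed shell $\mathcal{A}_0=\{|r-1|\le a\}$ lies in $\mathcal{A}$.

\subsection{Light signals through a body}\label{sec32}
Fix a small $\epsilon$, write $\mathsf{g}=\mathsf{g}_\epsilon$, and let $\mathcal{M}$ be the ambient spacetime, oriented so that $\partial_s$ points to the future. Since the shell is simply connected, we may replace $\mathcal{M}$ by its universal cover, which is again globally hyperbolic and obeys the null energy condition. We use standard causality theory for locally Lipschitz causal curves \cite{Minguzzi}. Put
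\begin{equation}
C=[-50,50]\times\mathcal{A}_0,\qquad Z_T=\{|s|\le T,\ r=1\},\qquad Z=Z_{40}.
\end{equation}
Any two points of $\mathcal{A}_0$ are joined within it by a path of length less than $5$. Hence two events of $C$ whose times differ by at least $6$ are joined by a timelike curve. As $\mathcal{M}$ has no closed causal curves,
\begin{equation}\label{noadvance}
p,q\in C,\quad q\in J^+(p)\quad\Longrightarrow\quad s(q)>s(p)-6 .
\end{equation}

We begin by defining the inside of $Z$. Extend $\partial_s$ from a neighborhood of $C$ to a future timelike vector field on $\mathcal{M}$. Its integral curves define a submersion $\pi$ onto a smooth Cauchy surface $\Sigma$, which is simply connected because $\mathcal{M}\cong\mathbb{R}\times\Sigma$ \cite{BS}. An integral curve that meets $C$ contains a segment $[-50,50]\times\{\vec x\}$, and by \eref{noadvance} it cannot contain two of them. So $\pi$ embeds $\mathcal{A}_0$ in $\Sigma$, and the image of the unit sphere separates $\Sigma$ into two components. Let $\mathcal{N}$ be the preimage of the closure of the component on the side $r<1$. The set $\mathcal{N}$ is closed, its boundary consists of the integral curves through $Z$, and $\mathcal{N}\cap C=C\cap\{r\le1\}$.

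For $p,q\in Z_{20}$, write $p\preceq q$ if $p=q$ or if a future causal curve runs from $p$ to $q$ within $\mathcal{N}$. In a globally hyperbolic spacetime, causal curves whose endpoints converge to two distinct points have a subsequence that converges to a causal curve joining these points. Since $\mathcal{N}$ is closed, the set of pairs $p\preceq q$ is compact.

Next we use the convexity of $Z$. Let $\zeta$ be the signed distance from $Z$, positive outside, and let $\nu=\nabla\zeta$. In Minkowski space, the restriction of $\Hess\zeta$ to $Z$ is the metric $d\Omega^2$ of the unit sphere. Therefore
\begin{equation}\label{convex}
\Hess\zeta\,(V,V)>0\quad\mbox{for all $V\ne0$ tangent to $Z$ with $\mathsf{g}(V,V)\ge0$}.
\end{equation}
By compactness, this remains true for small $\epsilon$. It also holds on the level sets of $\zeta$ in a sufficiently thin Gaussian neighborhood $U$ of $Z\cap\{|s|<30\}$. Let $\mathcal{N}^+$ be the open set $(\mathrm{int}\,\mathcal{N})\cup U$. It has two properties.
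\begin{enumerate}
\item \emph{A causal curve in $\mathcal{N}$ between points of $Z_{20}$ lies in $\mathcal{N}^+$.} Otherwise it would meet $\partial\mathcal{N}$ in the causal future of a point of $Z$ with $s=30$, or in the causal past of one with $s=-30$. Both contradict \eref{noadvance}.
\item \emph{If a future timelike curve runs in $\mathcal{N}^+$ from $p\in Z_{20}$ to $q\in Z_{20}$, then $p\preceq q$.} Indeed, in $U$ we have $\mathsf{g}=d\zeta^2+\mathsf{m}_\zeta$ with $\partial_\zeta\mathsf{m}_\zeta=2\,\Hess\zeta$. By \eref{convex}, the function $\zeta\mapsto\mathsf{m}_\zeta(V,V)$ is increasing wherever it is nonnegative. So if it is negative at some $\zeta>0$, it is negative at $\zeta=0$. Replacing $\zeta$ by $\min(\zeta,0)$ along the curve therefore gives a future causal curve in $\mathcal{N}$.
\end{enumerate}

A spacelike two-surface in $Z$ has two future null normal directions, one pointing inward and one outward. Its expansion along a normal $\ell$ is $\sum_B\mathsf{g}(\nabla_{e_B}\ell,e_B)$, where $e_1,e_2$ is an orthonormal tangent basis. We can now state the comparison principle.

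\begin{lemma}
Let $u\le v$ be smooth functions on $Z$ with $|u-s|\le2$, $|v-s|\le2$, $\partial_su>0$ and $\partial_sv>0$. Suppose that, wherever they are spacelike, the level surfaces of $u$ have negative inward expansion and the level surfaces of $v$ have positive outward expansion. If $p_0\preceq q_0$ and $u(p_0)=0$, then $v(q_0)\ge0$.
\end{lemma}

\begin{proof}
Suppose that $v(q_0)<0$. Then the function
\begin{equation}
\Psi(p,q)=v(q)-u(p)+u(p)^2
\end{equation}
has a negative minimum on the compact set of pairs $p\preceq q$. Let $(p,q)$ attain it. Since $v(q)<u(p)$, we have $p\ne q$. By \eref{noadvance}, $v(q)-u(p)>-10$, so $|u(p)|<4$. Hence $|s(p)|<6$ and $-12<s(q)<6$, and both points lie in the interior of $Z_{20}$.

Let $S_-$ be a small piece of the level surface of $u$ through $p$, and $S_+$ a small piece of the level surface of $v$ through $q$. No future timelike curve runs in $\mathcal{N}^+$ from $S_-$ to $S_+$. If one did, its final point could be moved slightly along $-\partial_s$, because the chronological relation of $\mathcal{N}^+$ is open. Property (ii) would then give a pair with a smaller value of $\Psi$.

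By (i), the causal curve $\alpha$ from $p$ to $q$ in $\mathcal{N}$ lies in $\mathcal{N}^+$. It cannot be deformed there into a timelike curve, so it is a null geodesic, which we parametrize affinely. If it were tangent to $Z$ at an endpoint, \eref{convex} would give $(\zeta\circ\alpha)''>0$ at that point, and $\alpha$ would leave $\mathcal{N}$. So it points strictly inward at $p$ and strictly outward at $q$.

In this situation the first and second variation formulas, recalled in \ref{app:1}, show that $S_\mp$ are spacelike and orthogonal to $\alpha$ at its endpoints, and that their expansions $\theta_\mp$ along $\alpha'$ satisfy
\begin{equation}\label{focus}
\theta_+\le\theta_--\int\Ric(\alpha',\alpha')\,d\lambda .
\end{equation}
Since $\theta_-<0<\theta_+$, this contradicts the null energy condition.
\end{proof}

\subsection{Comparison wave fronts}
We prove the Proposition by applying the Lemma to two slightly curved plane waves. Take $\vec n$ along the $z$-axis, write $\vec b=(x,y)$, and let $\Delta$ be the Laplacian in $\vec b$. Decompose $\mathcal{R}_{\vec n}[\gamma]=\mathcal{R}_{\rm in}+\mathcal{R}_{\rm out}$, with supports in $r<1-a$ and $r>1+a$ respectively, and put
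\begin{equation}
\sigma(\vec b)=\int\mathcal{R}_{\rm in}\,dz .
\end{equation}
Let $f_0$ solve $\Delta f_0=-\sigma$ on the unit disc with $f_0=0$ on its boundary. We claim that
\begin{equation}\label{claim}
f_0(\vec b)\ge0\qquad\mbox{for}\qquad 1-a<|\vec b|<1 .
\end{equation}
This implies that the outward derivative $\partial_bf_0$ is nonpositive on the unit circle. Green's identity then gives
\begin{equation}
\int_{r\le1}F\,\mathcal{R}_{\vec n}[\gamma]\,d^3x=\int F\sigma\,d^2b=-\oint F\,\partial_bf_0\,d\varphi\ge0,
\end{equation}
which is \eref{delay}.

To prove \eref{claim}, let $\beta(\vec x)$ be a cutoff that is supported in $\mathcal{A}$ and equals $1$ near $\mathcal{A}_0$. The auxiliary metric
\begin{equation}
\hat{\mathsf{g}}=\eta+\epsilon\gamma+\beta\,(\mathsf{g}_\epsilon-\eta-\epsilon\gamma)=\eta+\epsilon\gamma+o(\epsilon)
\end{equation}
is defined for all $\vec x$ and agrees with $\mathsf{g}_\epsilon$ near $C$. Solve its eikonal equation $\hat{\mathsf{g}}^{\mu\nu}\partial_\mu u\,\partial_\nu u=0$ with the data $u=s-z+\epsilon\phi(\vec b)$ on the plane $z=-2$. For small $\epsilon$, the method of characteristics gives a smooth solution on $|s|\le50$, $|\vec b|\le2$, $|z|\le2$, with
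\begin{equation}\label{eikonal}
u=s-z+\epsilon\left(\phi(\vec b)-\frac12\int_{-2}^z\gamma(\ell_0,\ell_0)\,dz'\right)+o(\epsilon)
\end{equation}
together with all derivatives. The field $\ell=-\nabla u$ is future null and geodesic. Its expansion is $\mathrm{div}\,\ell=\epsilon\,\theta_u(\vec x)+o(\epsilon)$. Since $\nabla\ell=O(\epsilon)$, the Raychaudhuri equation gives $\partial_z\theta_u=-\mathcal{R}_{\vec n}[\gamma]$. Thus
\begin{equation}
\theta_u=\theta_0(\vec b)-\Delta\phi-\int_{-2}^z\left(\mathcal{R}_{\rm in}+\mathcal{R}_{\rm out}\right)dz',
\end{equation}
where $\theta_0$ is smooth and independent of $\phi$. At points of the closed unit ball, the integral of $\mathcal{R}_{\rm out}$ equals $\int_{-2}^0\mathcal{R}_{\rm out}\,dz'$, which is a smooth function of $\vec b$ alone. Given $\kappa>0$, we can therefore solve a Poisson equation for $\phi$ so that, on the unit sphere,
\begin{equation}\label{thetau}
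\theta_u=-\kappa\quad(z\le0),\qquad\theta_u=-\kappa-\sigma\quad(z\ge0).
\end{equation}

Let $f=f_0+\frac12\kappa(2-|\vec b|^2)$, extended smoothly beyond the disc, and let $v$ be the solution of the eikonal equation with $\phi+f$ in place of $\phi$. Then $v-u=\epsilon f+o(\epsilon)$. Since $\Delta f=-\sigma-2\kappa$, on the unit sphere we have
\begin{equation}\label{thetav}
\theta_v=\kappa+\sigma\quad(z\le0),\qquad\theta_v=\kappa\quad(z\ge0).
\end{equation}

The function $f$ is positive on the unit circle. Choose $b_1\in(1-a,1)$ so that $f>0$ for $b_1\le|\vec b|\le1$. Choose also a smooth $\chi(\vec b)\ge0$, supported in $|\vec b|<b_1$, with $f+\chi>0$ on the closed disc. Define smooth functions on $Z$ by
\begin{eqnarray}
\tilde u=u,\quad\tilde v=v+\epsilon\chi&\qquad(z\le0),\nonumber\\
\tilde u=u-\epsilon\chi,\quad\tilde v=v&\qquad(z\ge0).
\end{eqnarray}
For small $\epsilon$ we have $\tilde v-\tilde u=\epsilon(f+\chi)+o(\epsilon)>0$, and both functions are $C^2$-close to $s-z$.

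It remains to check the signs of the expansions. Consider a point where a level surface of $u|_Z$ is spacelike. Both $\ell$ and $\nu$ are normal to it. Moreover $\mathsf{g}(\ell,\nu)\ne0$, since otherwise the null vector $\ell$ would be tangent to the surface. The two future null normals are thus $\ell$ and its mirror image $\ell^*=\ell-2\mathsf{g}(\ell,\nu)\nu$. The expansion along $\ell$ is $\mathrm{div}\,\ell$, and the expansion along $\ell^*$ is
\begin{equation}\label{mirror}
\mathrm{div}\,\ell-2\,\mathsf{g}(\ell,\nu)\sum_B\Hess\zeta\,(e_B,e_B).
\end{equation}
The sum is positive by \eref{convex}. Hence the inward expansion is always at most $\mathrm{div}\,\ell$, and the outward expansion is always at least $\mathrm{div}\,\ell$. The same holds for $v$.

Outside the cap $\{z>0,\ |\vec b|\le b_1\}$ we have $\tilde u=u$ and $\theta_u=-\kappa$, so the inward expansion is negative for small $\epsilon$. On the cap we use continuity at $\epsilon=0$. There $\mathsf{g}(\ell,\nu)=z\ge\sqrt{1-b_1^2}$, so the level surfaces of $s-z$ are uniformly spacelike, and their inward expansion \eref{mirror} is negative and bounded away from zero. This is the focusing of a plane wave by a concave mirror, and it persists under small $C^2$ changes of the function and the metric. In the same way, \eref{thetav} and \eref{mirror} show that the level surfaces of $\tilde v$ have positive outward expansion, both outside and on the cap $\{z<0,\ |\vec b|\le b_1\}$. The Lemma therefore applies to $\tilde u$ and $\tilde v$.

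Finally, fix $\vec b_0$ with $1-a<|\vec b_0|<1$. The generator of $\{u=0\}$ that starts at $\vec b=\vec b_0$, $z=-2$ converges to a straight line as $\epsilon\to0$. It crosses $Z$ at a point $p_0$ with $z<0$ and at a point $q_0$ with $z>0$. In between, it stays in $C\cap\{r\le1\}$, where $\hat{\mathsf{g}}$ is the true metric. Hence $p_0\preceq q_0$ and $\tilde u(p_0)=0$, and the Lemma gives
\begin{equation}
0\le\tilde v(q_0)=v(q_0)-u(q_0)=\epsilon f(\vec b_0)+o(\epsilon).
\end{equation}
Letting $\epsilon\to0$ and then $\kappa\to0$ proves \eref{claim}, and with it the Proposition.

\subsection{Simulated vs sourced fields}
We now prove Theorem~\ref{thm1}, using two facts about harmonic functions. First, the polynomials $(x+iy)^l$, taken over all orientations of the axes, span the homogeneous harmonic polynomials of degree $l$, because these form an irreducible representation of $SO(3)$. Second, let $H$ be smooth on a closed ball and harmonic near its boundary. The coefficients of the terms $r^{-l-1}Y_{lm}$ in its expansion near the boundary are, up to nonzero factors, the moments $\int P\,\nabla^2H\,d^3x$ with $P=r^l\overline{Y}_{lm}$.

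Let $S\subset E_{t_0}$ be centered at the origin, and put $s=c(t-t_0)$. For a thin shell $\mathcal{A}$ about $S$ and large $c$, the region $(-60R,60R)\times\mathcal{A}$ lies in a fixed compact subset of $E$. By \eref{expansion},
\begin{equation}
c\,(\mathsf{g}_c-\eta)\longrightarrow\gamma=2W_i(t_0,\vec x)\,dx^ids .
\end{equation}
The null energy condition and \eref{linW} give $\vec n\cdot\nabla\times\vec h\ge0$ on $\mathcal{A}$ for every $\vec n$. Hence $\nabla\times\vec h=0$ there.

Extend $\vec W(t_0,\cdot)$ smoothly from $\mathcal{A}$ to $\mathbb{R}^3$. Inside the ball, write $\vec h=\nabla\times\vec W$ and $\vec j=\nabla\times\vec h$ for the fields of this extension. Then $\vec j$ is divergence free and has compact support in the open ball. The Proposition with $\epsilon=1/c$ gives $\int F\,\vec n\cdot\vec j\,d^3x\ge0$. The same $F$ may be used with $-\vec n$, so the integral vanishes. Every real harmonic polynomial in $(x,y)$ is a difference of two that are nonnegative on the ball. Therefore, for all orientations of the axes,
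\begin{equation}\label{jmoments}
\int P\,j_z\,d^3x=0,\qquad P=(x+iy)^l,\quad l\ge0 .
\end{equation}

For these polynomials, direct computation gives
\begin{equation}
\vec x\times\nabla P=i(l+1)P\,\vec e_z-i\nabla(zP).
\end{equation}
Also $\nabla^2(\vec x\cdot\vec h)=-\vec x\cdot\nabla\times\vec j$, since $\nabla\cdot\vec h=0$. Integrating by parts, we obtain
\begin{equation}
\fl\int P\,\nabla^2(\vec x\cdot\vec h)\,d^3x=\int\vec j\cdot(\vec x\times\nabla P)\,d^3x=i(l+1)\int P\,j_z\,d^3x=0 .
\end{equation}
So the expansion of $\vec x\cdot\vec h$ on $\mathcal{A}$ contains no negative powers of $r$. On $\mathcal{A}$ we can write $\vec h=\nabla\psi$ with $\psi$ harmonic, and then $\vec x\cdot\vec h=r\partial_r\psi$. The operator $r\partial_r$ multiplies $r^{-l-1}Y_{lm}$ by $-(l+1)\ne0$. Hence $\psi$ contains no negative powers either, and it extends harmonically to the ball. This is the first assertion.

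If the limit is isolated, take $S$ to enclose all the bodies. We obtain a harmonic vector field on $\mathbb{R}^3$ that equals $\vec h$ outside $S$. Its derivatives tend to zero at infinity by \eref{riemann}, so it is constant. The field $\vec h$ is harmonic throughout $E_{t_0}$, since every point of $E_{t_0}$ lies on some small sphere in $E_{t_0}$. As $E_{t_0}$ is connected, $\vec h$ is constant on it. The discussion after \eref{gtrans} now completes the proof of Theorem~\ref{thm1}.

Every frame of an isolated admissible limit is thus obtained by an element of $\mathbb{G}$ from a nonrotating one, in which $\vec g$ is locally a gradient. By \eref{htrans} and \eref{ricci}, in every frame $R_{00}$ is the only Ricci component that can be nonzero, and
\begin{equation}\label{gauss}
\vec h=2\vec\omega(t),\qquad\nabla\cdot\vec g=-R_{00}+2|\vec\omega(t)|^2 .
\end{equation}
These are the simulated magnetic field and the discrepancy between the Gauss and Ricci densities found in \cite{RSW}. They are now seen to be the only ones possible outside the bodies.

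\section{Gravitating Mass and Multipole Moments}\label{sec4}
From now on the limit is admissible and isolated and has a vacuum exterior. By \eref{gauss}, the flux of $\vec g$ in a rotating frame grows like the enclosed volume. Because $\vec h$ is uniform, a single boundary counterterm of the kind sought in \cite{RSW} removes this divergence. For a sphere $S\subset E_t$, define
\begin{equation}\label{mass}
M(S)=-\frac1{4\pi}\oint_S\left(\vec g-\frac16|\vec h|^2\,\vec x\right)\cdot d\vec A .
\end{equation}
If we start from a nonrotating frame, \eref{gtrans} adds to $A\vec g$ an affine vector field of divergence $2|\vec\omega|^2=\frac12|\vec h'|^2$. Its flux cancels that of the counterterm, so $M(S)$ is invariant under $\mathbb{G}$. For a sphere that encloses all the bodies, it is the Newtonian ADM mass.

In a nonrotating frame, $\vec g=-\nabla\Phi$ near $S$ after a change of gauge, and $\Phi$ is harmonic by \eref{ricci}. The multipole moments of the enclosed bodies are
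\begin{equation}\label{moments}
Q[P]=\frac1{4\pi}\oint_S\left(P\,\nabla\Phi-\Phi\,\nabla P\right)\cdot d\vec A,
\end{equation}
where $P$ is a harmonic polynomial. They are unchanged when $S$ is deformed within $E_t$. In particular $Q[1]=M(S)$, and we write $D^i=Q[x^i]$. The Newton-Cartan field equations place no restriction on the signs or the time dependence of these moments.

\begin{theorem}\label{thm2}
Let $S\subset E_t$ be a sphere of radius $R$, centered at the origin of a nonrotating frame. For every orientation of the axes and every $l\ge0$,
\begin{equation}\label{bound}
\left|Q\left[(x+iy)^l\right]\right|\le M(S)\,R^l .
\end{equation}
In particular $M(S)\ge0$, with equality if and only if $\Phi$ extends from a neighborhood of $S$ to a harmonic function on the ball. Moreover, with $S$ held fixed,
\begin{equation}\label{balance}
\dot M=0,\qquad\ddot D^i=-\frac1{4\pi}\oint_S\left(\partial_i\Phi\,\partial_j\Phi-\frac12\delta_{ij}|\nabla\Phi|^2\right)dA_j .
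\end{equation}
\end{theorem}

\begin{proof}
We first simplify the metric on the product of a short time interval and a shell $\mathcal{A}$ about $S$. There $\vec W=\nabla\Lambda$ for a smooth function $\Lambda$. Taking $t-c^{-2}\Lambda$ as the new time preserves the form \eref{expansion}, sets $\vec W=0$, and replaces $\Phi$ by $\Phi+\partial_t\Lambda$. It leaves $\vec g$ unchanged.

Now write $k_{ij}=-2\Phi\delta_{ij}+k'_{ij}$. At order $c^{-2}$ in the coordinates $(s,\vec x)$, the vacuum equations say that $\nabla^2\Phi=0$ and that the three-dimensional linearized Ricci tensor of $k'$ vanishes. In three dimensions the linearized Riemann tensor then vanishes too. By Saint-Venant's theorem on the simply connected shell, $k'_{ij}=\partial_iY_j+\partial_jY_i$, where $\vec Y$ is given by a line integral and is smooth in $t$. Taking $\vec x+c^{-2}\vec Y$ as the new spatial coordinates, we arrive on a slightly smaller region at
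\begin{equation}\label{normal}
\mathsf{g}_c=\eta-2c^{-2}\Phi\,(ds^2+d\vec x^{\,2})+O(c^{-3}).
\end{equation}
The estimate refers to components in $(s,\vec x)$, and it holds with all derivatives in $(t,\vec x)$.

Extend $\Phi$ smoothly from the shell and put $\hat\rho=\nabla^2\Phi/4\pi$, so that $Q[P]=\int_{r\le R}P\hat\rho\,d^3x$. The Proposition with $\epsilon=c^{-2}$, together with \eref{linPhi}, gives $\int_{r\le R}F\hat\rho\,d^3x\ge0$. We choose
\begin{equation}
F=R^l+\mathrm{Re}\left(e^{i\vartheta}(x+iy)^l\right)
\end{equation}
and vary the phase $\vartheta$. This gives \eref{bound}. If $M(S)=0$, then all the moments vanish, so $\Phi$ contains no negative powers of $r$ and extends harmonically. The converse follows from the divergence theorem. The balance laws \eref{balance} follow from \eref{normal} by the surface integral method of \cite{EIH}, as shown in \ref{app:2}.
\end{proof}

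The constant in \eref{bound} cannot be improved for any $l$. A Schwarzschild black hole of mass $M$ at the point $(d,0,0)$ gives $Q[(x+iy)^l]=Md^l$, and $d$ may be arbitrarily close to $R$. For point sources we may let $R$ tend to zero, and the limit is then determined completely.

\begin{theorem}\label{thm3}
Suppose that $E_t=\mathbb{R}^3\setminus\{\vec z_1(t),\dots,\vec z_N(t)\}$, where the $\vec z_a$ are continuous and distinct at each time. Then there are constants $M_a\ge0$ and a frame, reached by an element of $\mathbb{G}$, in which
\begin{equation}\label{nbodyfield}
\vec h=0,\qquad\vec g=-\sum_aM_a\frac{\vec x-\vec z_a}{|\vec x-\vec z_a|^3}.
\end{equation}
In this frame, each $\vec z_a$ with $M_a>0$ is smooth and satisfies
\begin{equation}\label{nbody}
\ddot{\vec z}_a=-\sum_{b\ne a}M_b\frac{\vec z_a-\vec z_b}{|\vec z_a-\vec z_b|^3}.
\end{equation}
\end{theorem}

\begin{proof}
Pass to a nonrotating frame by Theorem~\ref{thm1}. Since $E_t$ is simply connected, $\vec g=-\nabla\Phi$ on all of $E_t$. Apply \eref{bound} to small spheres centered at $\vec z_a(t)$. The moments do not depend on the radius, so those with $l\ge1$ vanish. Thus near $\vec z_a$,
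\begin{equation}
\Phi=-\frac{M_a}{|\vec x-\vec z_a|}+\Phi_a,
\end{equation}
with $\Phi_a$ harmonic. By Theorem~\ref{thm2}, $M_a$ is nonnegative and constant.

For a fixed small sphere around $\vec z_a$, the moment $\vec D=M_a\vec z_a$ is smooth in $t$. To evaluate the surface integral in \eref{balance}, replace the point mass by a small spherically symmetric density $\hat\rho$, which does not change $\Phi$ near the sphere. The right side becomes $-\int\hat\rho\,\partial_i\Phi\,d^3x$. The self-force vanishes by symmetry, and the mean value property gives
\begin{equation}\label{motion}
M_a\ddot{\vec z}_a=-M_a\nabla\Phi_a(\vec z_a).
\end{equation}

Since $\vec h$ is uniform, the only independent curvature components are $R^i{}_{0j0}$. Under $\mathbb{G}$ they are merely rotated, and in our frame they equal $\partial_i\partial_j\Phi$. Hence $\Phi+\sum_aM_a/|\vec x-\vec z_a|$ is a harmonic function on $\mathbb{R}^3$ whose Hessian tends to zero at infinity. It is therefore affine. Its gradient is a smooth function of $t$, which a translation $\vec a(t)$ removes by \eref{gtrans}. This gives \eref{nbodyfield}. The new frame is again nonrotating, so \eref{motion} holds in it and becomes \eref{nbody}.
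\end{proof}

\section{Concluding Remarks}\label{sec5}
We have shown that the description of noninertial frames in \cite{RSW} holds outside every isolated system that arises from globally hyperbolic spacetimes obeying the null energy condition, however strong the fields inside its bodies may be. The physical reason is a difference of orders. A gravitomagnetic multipole that survives the limit changes the optical path of a passing ray at order $c^{-1}$, with opposite signs for the two directions of travel. The mass contributes only at order $c^{-2}$, so it cannot prevent light from being defocused in one of the two directions. At the next order, the same comparison bounds the multipole moments by the mass.

Neither part of admissibility can simply be dropped. Let $\vec W$ be smooth on $\mathbb{R}^3$ and equal to $\vec\mu\times\vec x/r^3$ outside a ball. The metrics $-c^2dt^2+(d\vec x+\vec Wdt)^2$ are globally hyperbolic, and their limit has a gravitomagnetic dipole, so Theorem~\ref{thm1} fails without the energy condition. The Schwarzschild metrics of negative mass are vacuum solutions and have a limit with $M<0$, so Theorem~\ref{thm2} fails without global hyperbolicity.

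Our results concern the limit $c\to\infty$ and give no error estimate at finite $c$. They require a sphere around the source on which \eref{expansion} holds. They therefore do not cover singular axes that reach infinity, which occur in some of the models of \cite{BRP}, or the NUT limit \cite{Ehlers97}, where $\vec W$ is not defined on a whole sphere. For a system that is not isolated, Theorem~\ref{thm1} excludes Coriolis fields produced by the bodies, but not those imposed from outside. Finally, Theorem~\ref{thm3} says which limits are possible. It does not construct a relativistic family for a given $N$-body motion.

\appendix
\section{Variation of a Null Geodesic between Two Surfaces}\label{app:1}
We give the standard argument behind \eref{focus}; compare chapter 10 of \cite{ONeill}. Let $\alpha:[0,1]\to\mathcal{N}^+$ be the null geodesic of Section~\ref{sec32}. Consider variations $\alpha_\tau$ with endpoints on $S_-$ and $S_+$, with variation field $V$ and transverse acceleration $\mathsf{a}=\nabla_\tau\partial_\tau\alpha_\tau|_{\tau=0}$. The fields $V$ and $\mathsf{a}$ can be prescribed freely, provided that their end values are those of curves in $S_\mp$. The function $e=\frac12\mathsf{g}(\alpha_\tau',\alpha_\tau')$ vanishes at $\tau=0$, where
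\begin{eqnarray}
\partial_\tau e&=&\mathsf{g}(V',\alpha'),\label{first}\\
\partial_\tau^2e&=&\mathsf{g}(V',V')-\mathsf{g}(R(V,\alpha')\alpha',V)+\frac{d}{d\lambda}\mathsf{g}(\mathsf{a},\alpha').\label{second}
\end{eqnarray}

Suppose that some $V_0\in T_pS_-$ has $\mathsf{g}(V_0,\alpha')>0$. Extend it by parallel transport and take $V=(1-\lambda)V_0$. Then \eref{first} is negative, so $\alpha_\tau$ is timelike for small $\tau>0$, which is excluded. Hence $\alpha'$ is orthogonal to $S_-$, and likewise to $S_+$. Since $\alpha'$ is transverse to $Z$, each tangent plane is a complement of $\alpha'$ in $\alpha'^\perp$, and is therefore spacelike.

Transport an orthonormal basis $e_1,e_2$ of $T_pS_-$ parallel along $\alpha$. There are constants $\mu_B$ such that the fields $V_B=e_B+\mu_B\lambda\alpha'$ form an orthonormal basis of $T_qS_+$ at $\lambda=1$. For $V=V_B$, both \eref{first} and $\mathsf{g}(V',V')$ vanish. We choose $\mathsf{a}=\mathsf{a}_B$ so that \eref{second} is independent of $\lambda$. It then equals its integral,
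\begin{equation}
I_B=-\int_0^1\mathsf{g}(R(e_B,\alpha')\alpha',e_B)\,d\lambda+\Big[\mathsf{g}(\mathsf{a}_B,\alpha')\Big]_0^1 .
\end{equation}
If $I_B$ were negative, $\alpha_\tau$ would be timelike for small $\tau\ne0$. So $I_B\ge0$. At the two ends, $\sum_B\mathsf{g}(\mathsf{a}_B,\alpha')=-\theta_\mp$. Summing over $B$ gives
\begin{equation}
0\le-\int_0^1\Ric(\alpha',\alpha')\,d\lambda-\theta_++\theta_-,
\end{equation}
which is \eref{focus}.

\section{Balance Laws from the Vacuum Equations}\label{app:2}
We derive \eref{balance} by the method of \cite{EIH}, in the formulation of Landau and Lifshitz \cite{LL,PW}. Extend \eref{normal} to the ball $B$ bounded by $S$, using a smooth extension of $\Phi$ and cutting off the remainder. In this appendix the index $0$ refers to $s$. Let $\mathcal{G}^{\mu\nu}=\sqrt{-\mathsf{g}}\,\mathsf{g}^{\mu\nu}$ for the extended metric, and define
\begin{equation}
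\fl\Theta^{\mu\nu}=\frac1{16\pi}\partial_\alpha\partial_\beta\left(\mathcal{G}^{\mu\nu}\mathcal{G}^{\alpha\beta}-\mathcal{G}^{\mu\alpha}\mathcal{G}^{\nu\beta}\right)=(-\mathsf{g})\left(\frac{G^{\mu\nu}}{8\pi}+t^{\mu\nu}_{LL}\right).
\end{equation}
Here $G^{\mu\nu}$ is the Einstein tensor, and the pseudotensor $t_{LL}^{\mu\nu}$ is quadratic in the first derivatives of the metric. The quantity $\Theta^{\mu\nu}$ is symmetric and satisfies $\partial_\nu\Theta^{\mu\nu}=0$ identically. Hence
\begin{eqnarray}
\frac{d}{ds}\int_B\Theta^{00}\,d^3x=-\oint_S\Theta^{0j}\,dA_j,\label{B1}\\
\frac{d^2}{ds^2}\int_Bx^i\,\Theta^{00}\,d^3x=-\oint_S\Theta^{ij}\,dA_j-\frac{d}{ds}\oint_Sx^i\,\Theta^{0j}\,dA_j .\label{B2}
\end{eqnarray}

By \eref{normal}, $\mathcal{G}^{00}=-1+4c^{-2}\Phi+O(c^{-3})$, while the other components differ from $\eta^{\mu\nu}$ by $O(c^{-3})$. Thus $\Theta^{00}=c^{-2}\hat\rho+O(c^{-3})$ in $B$. Near $S$ the Einstein tensor vanishes exactly, so $\Theta^{0j}=O(c^{-4})$ there, and the pseudotensor reduces to the Newtonian stress tensor \cite{PW}:
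\begin{equation}
\Theta^{ij}=\frac{c^{-4}}{4\pi}\left(\partial_i\Phi\,\partial_j\Phi-\frac12\delta_{ij}|\nabla\Phi|^2\right)+O(c^{-5}).
\end{equation}
All these estimates may be differentiated in $t$, and $d/ds=c^{-1}d/dt$. Multiplying \eref{B1} by $c^3$ and \eref{B2} by $c^4$, and letting $c\to\infty$, we obtain the two equations \eref{balance}.

\end{document}
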